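\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\perm}{\mathsf{perm}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ts}{\theta^*}
\newcommand{\that}{\widehat{\theta}}
\newcommand{\tbar}{\overline{\theta}}
\newcommand{\tmp}{\widehat{\theta}_{\mathsf{MP}}}
\newcommand{\tcmp}{\widehat{\theta}_{\mathsf{CMP}}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\begin{document}

\begin{center}
{\bf\LARGE The Mirsky partition estimator:\\[4pt] A short analysis and a bivariate correction}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Pananjady and Samworth proposed the Mirsky partition estimator for denoising an isotonic tensor of order $d$ whose indices have been permuted along each axis. Their main theorem bounds both its worst-case risk and its risk on piecewise constant signals. We give a short, self-contained proof of these bounds, with smaller logarithmic factors. The proof compares the estimator with one explicit rearrangement of the signal, and controls the noise by counting level sets and labelings. It covers the worst-case bound for all $d \geq 2$ and the adaptive bound for all $d \geq 3$. We show that the remaining case, the adaptive bound for $d = 2$, is false as originally stated. It becomes true, by the same proof, once the algorithm is made to keep a maximum antichain in one block.
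\end{abstract}

\section{Introduction}

Suppose that we observe a tensor $\ts$ with $n = m^d$ entries in Gaussian noise, and that $\ts$ would be non-decreasing in every coordinate if the indices on each axis were put in the right, unknown, order. Such tensors describe multiway comparisons among $m$ items. In that application many items may be interchangeable, and $\ts$ is then constant on large blocks. One would like a single efficient estimator that has small worst-case risk and that also exploits such blocks without being told about them.

Pananjady and Samworth~\cite{PS} proposed an estimator for this purpose. It tests pairs of indices on each axis, splits the resulting directed graph into antichains, and fits an isotonic tensor that is constant on the induced blocks. Their Theorem~2 states that it is nearly minimax optimal when $d \geq 3$, and bounds its adaptivity index at the level that their Theorem~1 shows to be essentially unimprovable in polynomial time, under a planted clique conjecture.\footnote{Results of~\cite{PS} are numbered as in the arXiv version.} Our goal is an elementary proof of their Theorem~2.

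\subsection{Related work}

For known permutations, the risk of isotonic least squares on the lattice was bounded by Chatterjee, Guntuboyina and Sen~\cite{CGS} when $d = 2$, and by Han, Wang, Chatterjee and Samworth~\cite{HWCS} in general. Han~\cite{Han} observed, for random designs, that this risk is governed by an empirical process over upper and lower sets, and that localization is unnecessary. We use that idea here.

With unknown permutations, the case $d = 2$ has a substantial literature; see, e.g.,~\cite{CM,MPW,PCV}. Shah, Balakrishnan and Wainwright~\cite{SBW} introduced the adaptivity index for this case. Their estimator gives special treatment to a largest set of indistinguishable items, and our correction for $d = 2$ borrows that device.

The only earlier proof of the theorem that we know is the one in~\cite{PS}. Its estimation bounds go through the metric entropy of monotone functions~\cite{GW}, Dudley's integral, localized critical inequalities, and concentration of least squares estimators. Its approximation bound factors the projection into an averaging step and an isotonic step, and analyzes the two separately. We retain from~\cite{PS} the high probability event, the interpolation between $\ell_1$ and $\ell_\infty$ norms of slices, and the treatment of one axis at a time. Our pigeonhole argument is a variant of one used in~\cite{MPW,PS}, and our oracle inequality is taken from Bellec~\cite[proof of Proposition~2.1]{Bellec}. We prove all of these below.

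\subsection{Overview of contributions}

Our proof has two main ingredients. The first is a comparison tensor: on each estimated block, we take the average of $\ts$ over the block that would occupy the same position under the true ordering. This tensor is feasible by construction, and one application of Jensen's inequality bounds its distance from $\ts$ (Lemma~\ref{lem:approx}). We therefore never need to understand the projection of $\ts$ itself. The second is a direct count of permuted upper sets at dyadic scales (Lemma~\ref{lem:level}). Beyond Gaussian tail bounds, the risk bounds then need only the standard estimate for the expected maximum of finitely many random variables.

The resulting Theorem~\ref{thm:main} slightly sharpens the original bounds, and its constants are still independent of $d$. One case of the original statement cannot be proved, because it is false: Proposition~\ref{prop:counter} shows that the adaptive bound fails by a polynomial factor when $d = 2$. For that case we prove the bound after changing one step of the algorithm.

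\subsection{Organization}

Section~\ref{sec:setup} sets up the model. Section~\ref{sec:results} describes the estimator and states the results, which are proved in Section~\ref{sec:proofs}. Section~\ref{sec:disc} concludes.

\section{Background and problem formulation}\label{sec:setup}

Fix integers $m, d \geq 2$, and write $[m] = \{1, \ldots, m\}$, $n = m^d$ and $N = m^{d-1} = n^{1-1/d}$. A tensor is a real function on $[m]^d$, and it is \emph{isotonic} if it is non-decreasing in each coordinate. Let $\Mc_\perm$ be the set of tensors obtained from isotonic ones by permuting the indices on each axis. We observe
\[
Y = \ts + \epsilon, \qquad \ts \in \Mc_\perm,
\]
where $\epsilon$ has independent standard normal entries. The risk of an estimator $\that$ is $\Rc_n(\that, \ts) = n^{-1} \EE \|\that - \ts\|_2^2$.

To describe block structure, cut axis $j$ into $s_j$ consecutive non-empty intervals, called \emph{indifference sets}, of sizes $k^j_1, \ldots, k^j_{s_j}$. Let $\kk$ collect these sizes over all $j \in [d]$, and set
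\[
s = \prod_{j=1}^d s_j, \qquad k^* = \min_{j} \max_{\ell} k^j_\ell, \qquad r = m - k^*.
\]
Note that $r = 0$ if and only if $s = 1$. Let $\Mc^\kk$ be the set of isotonic tensors that are constant on each of the $s$ products of indifference sets, and let $\Mc^\kk_\perm$ be the set of their permuted versions. Taking all indifference sets to be singletons recovers $\Mc_\perm$. The minimax risk and the adaptivity index are
\[
\mathfrak{M}(\kk) = \inf_{\that} \sup_{\ts \in \Mc^\kk_\perm} \Rc_n(\that, \ts)
\qquad \text{and} \qquad
\mathfrak{A}(\that) = \max_{\kk} \frac{\sup_{\ts \in \Mc^\kk_\perm} \Rc_n(\that, \ts)}{\mathfrak{M}(\kk)}.
\]

A \emph{labeling} is a tuple $\sigma = (\sigma_1, \ldots, \sigma_d)$ of surjections $\sigma_j : [m] \to [L_j]$. It defines the closed convex cone
\[
\Mc(\sigma) = \bigl\{ x \mapsto g(\sigma_1(x_1), \ldots, \sigma_d(x_d)) \; : \; g \text{ isotonic on } [L_1] \times \cdots \times [L_d] \bigr\} \subseteq \Mc_\perm.
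\]
Let $P_\sigma$ be the orthogonal projection onto the tensors that depend on $x$ only through its labels. It has rank $\prod_j L_j$, and its range contains $\Mc(\sigma)$.

\paragraph*{General notation}
For a tensor $T$, the slice $T_{j,u}$ is the array of the $N$ entries with $x_j = u$. Norms and inner products are entrywise and unnormalized. The letters $c, C$ denote universal positive constants, $a \lesssim b$ means $a \leq Cb$, and $\lambda = 8\sqrt{\log n}$ throughout.

\section{Main results}\label{sec:results}

We first recall the estimator, and then state its guarantees and the counterexample.

\subsection{The estimator}

An \emph{antichain} of a directed acyclic graph is a set of vertices no two of which are joined by a directed path. A \emph{layering} is a map from the vertices onto some $[L]$ that increases strictly along every edge; it is an ordered partition into antichains. Mirsky's algorithm~\cite{Mirsky} labels each vertex by the number of vertices on a longest path ending there. It attains the least possible $L$, namely the number of vertices on a longest path. We call any layering with this $L$ \emph{minimal}. Our results hold for every rule that selects one.

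\medskip
\noindent\hrulefill

\noindent\underline{\bf Algorithm: Mirsky partition estimator~\cite{PS}}
\begin{enumerate}
\item[I.] For each $j \in [d]$:
\begin{enumerate}
\item[a.] Form a graph on $[m]$ with an edge $u \to v$ whenever the entries of $Y_{j,v} - Y_{j,u}$ have sum greater than $\lambda\sqrt{N}$ or maximum greater than $\lambda$. If there is a cycle, retain only the edges that pass the sum test. Call the resulting acyclic graph $G_j$.
\item[b.] Let $\sigma_j$ be a minimal layering of $G_j$.
\end{enumerate}
\item[II.] Output the Euclidean projection $\tmp$ of $Y$ onto $\Mc(\sigma)$.
\end{enumerate}
\noindent\hrulefill
\medskip

When $d = 2$, we also consider the \emph{contracted} estimator $\tcmp$, which replaces step Ib by the following.
\begin{enumerate}
\item[b$'$.] Merge a maximum antichain $A_j$ of $G_j$ into a single vertex. Let $\sigma_j$ be a minimal layering of the merged graph, with all of $A_j$ receiving the label of that vertex.
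\end{enumerate}
The merged graph is acyclic, since a cycle would yield a path in $G_j$ from $A_j$ to $A_j$. Thus $\sigma_j$ is again a layering of $G_j$. A maximum antichain can be found by transitive closure and bipartite matching~\cite{Fulkerson}, in time $O(m^3) = O(n^{3/2})$.

\subsection{Worst-case risk and adaptation}

\begin{theorem}\label{thm:main}
There is a universal constant $C$ for which the following statements hold.

\noindent(a) For every $d \geq 2$,
\begin{equation}\label{eq:worst}
\sup_{\ts \in \Mc_\perm, \; \|\ts\|_\infty \leq 1} \Rc_n(\tmp, \ts) \leq C \Bigl\{ n^{-1/d} \log^{3/2} n + d^2 n^{-\frac12(1-1/d)} \log n \Bigr\}.
\end{equation}
(b) For every $d \geq 3$ and every $\kk$,
\begin{equation}\label{eq:adaptive}
\sup_{\ts \in \Mc^\kk_\perm} \Rc_n(\tmp, \ts) \leq \frac{C}{n} \Bigl\{ s + d^2 (m - k^*) \, n^{\frac12(1-1/d)} \log n \Bigr\},
\end{equation}
and consequently
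\begin{equation}\label{eq:index}
\mathfrak{A}(\tmp) \leq C d^2 n^{\frac12(1-1/d)} \log n.
\end{equation}
(c) For $d = 2$, the bounds~\eqref{eq:worst}, \eqref{eq:adaptive} and~\eqref{eq:index} all hold with $\tcmp$ in place of $\tmp$.
\end{theorem}

Theorem~2 of~\cite{PS} has $\log^{5/2} n$ in place of $\log^{3/2} n$ in~\eqref{eq:worst}, and $s \log n$ in place of $s$ in~\eqref{eq:adaptive}. It also asserts part (b) for $\tmp$ when $d = 2$. In that case our proof gives~\eqref{eq:adaptive} for $\tmp$ with an extra term $m \log s$ inside the braces. The next result shows that an extra term of this order is needed.

\subsection{Failure of adaptation in the bivariate case}

\begin{proposition}\label{prop:counter}
Let $d = 2$ and $\kk = ((1, m-2, 1), (m))$, so that $s = 3$ and $m - k^* = 2$. For all sufficiently large $m$, and for every way of choosing the minimal layerings in step Ib,
\[
\sup_{\ts \in \Mc^\kk_\perm} \Rc_n(\tmp, \ts) \geq c \, n^{-1/2}
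\qquad \text{and} \qquad
\mathfrak{A}(\tmp) \geq \frac{c \, n^{1/2}}{\log n}.
\]
\end{proposition}

The upper bounds stated in~\cite{PS} for these two quantities are of order $n^{-3/4} \log n$ and $n^{1/4} \log n$. The gap lies in their Lemma~4, which deduces from the existence of a large antichain in $G_j$ that some block of the minimal partition is equally large. In fact, a few indices near the testing threshold can force every minimal layering to split a large indifference set according to the noise. Step Ib$'$ prevents this. When $d \geq 3$ such splitting is harmless, and our proof makes no claim about the sizes of the blocks.

\section{Proofs of main results}\label{sec:proofs}

We use two standard maximal inequalities. If $\mathcal{G}$ is a finite set of tensors with $\ell_2$ norm at most $a$, and $\mathcal{P}$ is a finite set of orthogonal projections of rank at most $D$, then
\begin{subequations}
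\begin{align}
\EE \max_{g \in \mathcal{G}} |\ip{\epsilon}{g}| &\leq a \sqrt{2 \log (2|\mathcal{G}|)}, \label{eq:max-gauss} \\
\EE \max_{P \in \mathcal{P}} \|P\epsilon\|_2^2 &\leq 2D + 4 \log |\mathcal{P}|. \label{eq:max-chi}
\end{align}
\end{subequations}
Both follow from Jensen's inequality in the form $\exp(t\,\EE \max_i X_i) \leq \sum_i \EE e^{tX_i}$. For the first, use $\EE e^{t\ip{\epsilon}{g}} \leq e^{t^2a^2/2}$ and optimize over $t > 0$. For the second, use $\EE e^{\|P\epsilon\|_2^2/4} \leq 2^{D/2}$.

\subsection{Proof of Theorem~\ref{thm:main}}

Relabeling the axes affects the algorithm only through its tie-breaking, which is arbitrary. We may therefore assume that $\ts \in \Mc^\kk$, with singleton indifference sets in part (a). In particular, $\ts_{j,u} \leq \ts_{j,v}$ entrywise whenever $u \leq v$. For a labeling $\sigma$, define
\[
\delta(\sigma) = \max \bigl\{ \|\ts_{j,v} - \ts_{j,u}\|_2 \; : \; j \in [d], \; u \leq v, \; \sigma_j(u) \geq \sigma_j(v) \bigr\}.
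\]
This is the largest distance between two slices that $\sigma$ fails to put in strictly increasing order. We need three lemmas, which are proved in Sections~\ref{sec:pf-approx}--\ref{sec:pf-lower}. The last is used only for the adaptivity index; it is the lower bound in~\cite[Proposition~3]{PS}.

\begin{lemma}\label{lem:approx}
For every $\ts \in \Mc^\kk$ and every labeling $\sigma$, there is a tensor $\tbar \in \Mc(\sigma)$ with $\|\tbar\|_\infty \leq \|\ts\|_\infty$ and $\|\tbar - \ts\|_2^2 \leq 2 d^2 r \, \delta(\sigma)^2$.
\end{lemma}

\begin{lemma}\label{lem:level}
Let $W$ be the maximum of $|\ip{\epsilon}{f}|$ over all $\{0,1\}$-valued $f \in \Mc_\perm$. Then
\[
\EE W \lesssim N \log n + m \sqrt{dN \log n}.
\]
\end{lemma}

\begin{lemma}\label{lem:lower}
For every $\kk$, we have $\mathfrak{M}(\kk) \geq c\,(s + r)/n$.
\end{lemma}

\subsubsection{A preliminary bound}

Let $\that$ be either estimator, and let $\sigma$ be its labeling. Let $\Ec$ be the event that every entry of $\epsilon$ is at most $\lambda/2$ in absolute value, and every slice sum of $\epsilon$ is at most $\lambda\sqrt{N}/2$ in absolute value. There are $n + dm \leq 2n$ conditions, each failing with probability at most $e^{-\lambda^2/8} = n^{-8}$. Hence $\Pr(\Ec^c) \leq 2n^{-7}$.

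On $\Ec$, the noise changes each test statistic by at most its threshold. A pair $(u,v)$ can then pass a test only if $\ts_{j,v} - \ts_{j,u}$ has a positive entry. Thus
\begin{equation}\label{eq:edges}
\text{on $\Ec$, every edge leads from an indifference set to a strictly later one,}
\end{equation}
and in particular no edges are removed in step Ia.

Now suppose that $u \leq v$ and $\sigma_j(u) \geq \sigma_j(v)$, so that $u \to v$ is not an edge of $G_j$. The array $D = \ts_{j,v} - \ts_{j,u}$ is non-negative, so $\|D\|_1$ is its sum and $\|D\|_\infty$ is its maximum. On $\Ec$ the pair failed both tests, whence $\|D\|_2^2 \leq \|D\|_1 \|D\|_\infty \leq 2\lambda\sqrt{N} \cdot 2\lambda$. On $\Ec^c$ it still failed the sum test, whence $\|D\|_2 \leq \|D\|_1 \leq \lambda\sqrt{N} + \sqrt{2N}\,\|\epsilon\|_2$. Therefore
\begin{equation}\label{eq:delta}
\delta(\sigma)^2 \leq
\begin{cases}
4\lambda^2 \sqrt{N} & \text{on } \Ec, \\
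2N\lambda^2 + 4N\|\epsilon\|_2^2 & \text{on } \Ec^c.
\end{cases}
\end{equation}

Take $\tbar$ from Lemma~\ref{lem:approx}, and put $\Delta = \that - \tbar$. Since $\that$ is the projection of $Y$ onto a convex set containing $\tbar$, we have $\|Y - \that\|_2^2 + \|\Delta\|_2^2 \leq \|Y - \tbar\|_2^2$. Substituting $Y = \ts + \epsilon$ gives the oracle inequality
\begin{equation}\label{eq:oracle}
\|\that - \ts\|_2^2 \leq 2d^2 r\, \delta(\sigma)^2 + V, \qquad \text{where } V = 2\ip{\epsilon}{\Delta} - \|\Delta\|_2^2.
\end{equation}
Since $\Delta = P_\sigma \Delta$, completing the square shows that $V \leq \|P_\sigma \epsilon\|_2^2 \leq \|\epsilon\|_2^2$.

On $\Ec^c$, inequalities~\eqref{eq:delta} and~\eqref{eq:oracle}, with $rN \leq n$, bound the squared error by $Cd^2 n(\log n + \|\epsilon\|_2^2)$. By the Cauchy--Schwarz inequality and $\EE\|\epsilon\|_2^4 = n^2 + 2n$, this event contributes at most $Cd^2 n^2 \cdot n^{-7/2}$ to its expectation. This is bounded by a universal constant, because $n \geq 2^d$. We conclude that
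\begin{equation}\label{eq:master}
n\,\Rc_n(\that, \ts) \leq C\bigl(1 + d^2 r \sqrt{N} \log n\bigr) + \EE[V \mathbf{1}_\Ec].
\end{equation}
It remains to bound the last term in each part of the theorem.

\subsubsection{Proof of Theorem~\ref{thm:main}, part (a)}

On $\Ec$ we have $\|Y\|_\infty \leq 1 + \lambda/2 \leq \lambda$. Clipping entries to $[-\lambda, \lambda]$ maps $\Mc(\sigma)$ into itself and does not increase the distance to $Y$. By uniqueness of the projection, $\|\that\|_\infty \leq \lambda$. Since also $\|\tbar\|_\infty \leq 1$, we may write
\[
\Delta = \int_{-\lambda}^{\lambda} \bigl( \ind{\that > t} - \ind{\tbar > t} \bigr)\, dt.
\]
Both indicators lie in $\Mc_\perm$, so $V \leq 2\ip{\epsilon}{\Delta} \leq 8\lambda W$ on $\Ec$. Lemma~\ref{lem:level} and inequality~\eqref{eq:master}, with $r \leq m$, now give
\[
n\,\Rc_n(\that, \ts) \lesssim N \log^{3/2} n + d^2 m \sqrt{N} \log n.
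\]
Dividing by $n = mN$ proves~\eqref{eq:worst}. \qed

\subsubsection{Proof of Theorem~\ref{thm:main}, part (b)}

By~\eqref{eq:edges}, on $\Ec$ every path in $G_j$ has at most $s_j$ vertices, so $L_j \leq s_j$. There are at most $\prod_j s_j^m = s^m$ labelings with this property, and for each of them $P_\sigma$ has rank at most $s$. Since $V \leq \|P_\sigma\epsilon\|_2^2$, inequality~\eqref{eq:max-chi} yields
\[
\EE[V \mathbf{1}_\Ec] \leq 2s + 4m \log s.
\]
We have $\log s \leq r \log n$, because $s = 1$ when $r = 0$ and $s \leq n$ always. For $d \geq 3$ we also have $m \leq \sqrt{N}$. Hence $m \log s \leq r\sqrt{N} \log n$, and~\eqref{eq:adaptive} follows from~\eqref{eq:master}. Dividing by the lower bound of Lemma~\ref{lem:lower} gives~\eqref{eq:index}. \qed

\subsubsection{Proof of Theorem~\ref{thm:main}, part (c)}

The proof of part (a) applies to $\tcmp$ unchanged. For the other two bounds, work on $\Ec$. A path in the merged graph visits the merged vertex at most once, so it comes from at most two paths of $G_j$. Thus $L_j \leq 2s_j - 1$, and $P_\sigma$ has rank at most $4s$.

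By~\eqref{eq:edges}, every indifference set is an antichain. Hence $|A_j| \geq k^*$, and $\sigma_j$ is constant outside some set of $r$ indices. It is specified by this set and by $r+1$ labels, for which there are at most $m^r \cdot m^{r+1}$ choices. So $\sigma$ belongs to a fixed family of at most $n^{2r+1} \leq n^{3r}$ labelings when $r \geq 1$. When $r = 0$ we have $L_1 = L_2 = 1$, and there is only one labeling. In both cases~\eqref{eq:max-chi} gives $\EE[V \mathbf{1}_\Ec] \leq 8s + 12\, r \log n$, and we conclude as in part (b). \qed

\subsubsection{Proof of Lemma~\ref{lem:approx}}\label{sec:pf-approx}

On axis $j$, let $S^j_\ell = \sigma_j^{-1}(\ell)$, and cut $[m]$ into consecutive intervals $I^j_1 < \cdots < I^j_{L_j}$ with $|I^j_\ell| = |S^j_\ell|$. On the block $\prod_j S^j_{\ell_j}$, define $\tbar$ to be the average of $\ts$ over the box $\prod_j I^j_{\ell_j}$. These averages are non-decreasing in each $\ell_j$, because $\ts$ is isotonic. Hence $\tbar \in \Mc(\sigma)$, and clearly $\|\tbar\|_\infty \leq \|\ts\|_\infty$.

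Equivalently, $\tbar = K_1 \cdots K_d\, \ts$, where $K_j$ acts along axis $j$ by the doubly stochastic matrix
\[
K_j(u,v) = \sum_\ell \frac{\ind{u \in S^j_\ell, \; v \in I^j_\ell}}{|I^j_\ell|}.
\]
Each $K_j$ is an $\ell_2$ contraction, so telescoping gives $\|\tbar - \ts\|_2 \leq \sum_j \|K_j\ts - \ts\|_2$. It therefore suffices to show that $\|K_j\ts - \ts\|_2^2 \leq 2r\,\delta(\sigma)^2$. Fix $j$ and drop it from the notation. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\|K\ts - \ts\|_2^2 \leq \sum_{u,v} K(u,v)\, \|\ts_v - \ts_u\|_2^2.
\end{equation}
Pairs with both $u$ and $v$ in the largest indifference set contribute nothing. At most $r$ indices lie outside that set, so the other pairs have total weight at most $2r$.

It remains to check that $\|\ts_v - \ts_u\|_2 \leq \delta(\sigma)$ whenever $u \in S_\ell$ and $v \in I_\ell$. Suppose that $u \leq v$. The set $S_1 \cup \cdots \cup S_\ell$ has $\max I_\ell \geq v$ elements, so it contains some $w \geq v$. Then $u \leq v \leq w$ and $\sigma(u) \geq \sigma(w)$, and monotonicity of the slices gives
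\[
\|\ts_v - \ts_u\|_2 \leq \|\ts_w - \ts_u\|_2 \leq \delta(\sigma).
\]
If instead $u > v$, then $S_\ell \cup \cdots \cup S_L$ has at least $m - v + 1$ elements, so it contains some $w \leq v$. Now $w \leq v < u$ and $\sigma(w) \geq \sigma(u)$, and the same bound holds. \qed

\subsubsection{Proof of Lemma~\ref{lem:level}}

Let $f$ be isotonic and $\{0,1\}$-valued, and set $f(x) = 0$ whenever some $x_j \leq 0$. For $h = 1, 2, 4, \ldots$ and $x \in [m]^d$, let $f_h(x) = f(h\lfloor x/h \rfloor)$, with rounding applied to every coordinate. Then $f_1 = f$, and $f_h = 0$ for $h > m$. Hence
\[
f = \sum_{h \leq m} g_h, \qquad \text{where } g_h = f_h - f_{2h}.
\]

We first bound the size of $g_h$. It is $\{0,1\}$-valued, and $g_h(x) \leq f(x) - f(x_1 - 2h, \ldots, x_d - 2h)$. When we sum over $x$, all terms cancel except the values of $f$ at points with some coordinate greater than $m - 2h$. Thus $\|g_h\|_2^2 \leq 2dhN$.

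Next we count the possibilities for $g_h$. It is determined by the restriction of $f$ to the grid $\{h, 2h, \ldots, qh\}^d$, where $q = \lfloor m/h \rfloor$. This grid splits into $q^{d-2}$ squares of side $q$. On each square $f$ is determined by a monotone lattice path, of which there are $\binom{2q}{q} \leq 4^q$. This leaves at most $4^{q^{d-1}} \leq 4^{N/h}$ possibilities. Permuting the axes multiplies the count by at most $(m!)^d \leq n^m$.

Applying~\eqref{eq:max-gauss} at each of the at most $2\log_2 m$ scales, we obtain
\[
\EE W \lesssim \sum_{h \leq m} \sqrt{dhN} \, \Bigl( \sqrt{N/h} + \sqrt{m \log n} \Bigr) \lesssim \sqrt{d}\, N \log m + m\sqrt{dN\log n}.
\]
Since $\sqrt{d} \log m \leq \log n$, the lemma follows. \qed

\subsubsection{Proof of Lemma~\ref{lem:lower}}\label{sec:pf-lower}

We use Assouad's hypercube argument~\cite{Assouad}. Suppose that $\Mc^\kk_\perm$ contains $\theta_0 + \sum_{i=1}^q \omega_i e_i$ for all $\omega \in \{\pm1\}^q$, where the $e_i$ are orthonormal. Draw $\omega$ uniformly. Even given the other signs, any guess of $\omega_i$ is wrong with probability at least $p = \Pr\{\mathcal{N}(0,1) > 1\}$. The squared error of an estimator $\that$ is at least the number of $i$ for which the sign of $\ip{\that - \theta_0}{e_i}$ differs from $\omega_i$. Hence $n\,\mathfrak{M}(\kk) \geq pq$. We exhibit such cubes with $q = s$ and with $q \geq r/2$.

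For the first, let the $e_i$ be the normalized indicators of the $s$ blocks, and let $\theta_0$ equal $2(\ell_1 + \cdots + \ell_d)$ on block $(\ell_1, \ldots, \ell_d)$. Each entry is perturbed by at most $1$, so every vertex of the cube is isotonic.

For the second, assume that $r \geq 1$, and choose an axis $j$ whose largest indifference set has size $k^*$. Let $t$ be the first right endpoint of an indifference set on this axis with $t \geq r/2$. Then $t < r/2 + k^* = m - r/2$, so $q = \min(t, m-t) \geq r/2$. With $a = (2N)^{-1/2}$, the tensor that equals $-a$ for $x_j \leq t$ and $a$ otherwise belongs to $\Mc^\kk$. Swapping slices $i$ and $m+1-i$, for any subset of the indices $i \in [q]$, generates a cube with $e_i = a(\ind{x_j = i} - \ind{x_j = m+1-i})$. \qed

\subsection{Proof of Proposition~\ref{prop:counter}}

Let $\ts$ equal $-\lambda/\sqrt{m}$ in row $1$, equal $\lambda/\sqrt{m}$ in row $m$, and vanish elsewhere. Let $Z_u$ be the sum of row $u$ of $\epsilon$ divided by $\sqrt{m}$, so that the $Z_u$ are independent standard normals. Consider the event on which
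\[
Z_1 \in [0, \tfrac{1}{10}], \quad Z_m \in [-\tfrac{1}{10}, 0], \quad \sum_{1<u<m} (Z_u)_+ \geq \frac{m}{3}, \quad \max_u |Z_u| \leq \lambda, \quad \|\epsilon\|_\infty \leq 3\sqrt{\log n}.
\]
The first two conditions hold together with a fixed positive probability. The others hold with probability tending to one, since $\EE (Z_u)_+ = (2\pi)^{-1/2} > 1/3$. So for large $m$ the event has probability at least $c$, and we work on it.

For $m \geq 64$, no pair of rows passes the maximum test, because $6\sqrt{\log n} + 2\lambda/\sqrt{m} \leq \lambda$. The row sums of $Y$, divided by $\sqrt{m}$, are
\[
Z_1 - \lambda, \quad Z_2, \; \ldots, \; Z_{m-1}, \quad Z_m + \lambda,
\]
and an edge of $G_1$ corresponds to an increase of more than $\lambda$. All these values lie in $[-\lambda, \lambda]$, so no path has two edges. Since $1 \to m$ is an edge, every minimal layering has exactly two labels, with $\sigma_1(1) = 1$ and $\sigma_1(m) = 2$.

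Let $S = \sigma_1^{-1}(2)$ and $1 < u < m$. If $Z_u > 1/10$, then $1 \to u$, so $u \in S$. If $Z_u < -1/10$, then $u \to m$, so $u \notin S$. Whatever happens to the remaining rows,
\[
\sum_{u \in S} Z_u \geq \sum_{1<u<m} (Z_u)_+ - \frac{m}{10} \geq \frac{m}{5}.
\]
The indicator $f$ of $S \times [m]$ lies in the cone $\Mc(\sigma)$, so $\ip{Y - \tmp}{f} \leq 0$. As $\|f\|_2 \leq m$, it follows that
\[
m\,\|\tmp - \ts\|_2 \geq \ip{\tmp - \ts}{f} \geq \ip{\epsilon}{f} = \sqrt{m} \sum_{u \in S} Z_u \geq \frac{m^{3/2}}{5}.
\]
The squared error is thus at least $m/25$ with probability at least $c$, which proves the first claim.

For the second claim, it suffices to show that $n\,\mathfrak{M}(\kk) \lesssim \log n$. The set $\Mc^\kk_\perm$ lies in a union of at most $m^2$ subspaces of dimension $3$, indexed by the two exceptional rows. For any signal in this set, the error $\Delta$ of least squares over the union lies in one of at most $m^2$ fixed subspaces of dimension at most $4$. It also satisfies $\|\Delta\|_2^2 \leq 2\ip{\epsilon}{\Delta}$. Hence $\|\Delta\|_2^2 \leq 4\max_P \|P\epsilon\|_2^2$, where $P$ ranges over the projections onto these subspaces, and~\eqref{eq:max-chi} completes the proof. \qed

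\section{Discussion}\label{sec:disc}

\noindent{\it Summary of results.} The guarantees for the Mirsky partition estimator follow from one oracle inequality, applied to an explicit rearrangement of the signal. The worst-case bound holds for any layering of the comparison graphs. The adaptive bound pays in addition for the number of labelings that the algorithm might select. That cost is absorbed by the approximation error when $d \geq 3$. When $d = 2$ it is a real loss, which contracting a maximum antichain removes.

\vspace{1mm}
\noindent{\it Open questions.} We do not know whether the logarithmic factor in the first term of~\eqref{eq:worst} can be removed when $d \geq 3$. Part of it comes from the crude bound $\|\that\|_\infty \leq \lambda$. It would also be interesting to find an analog of Lemma~\ref{lem:approx} for signals that are constant on general rectangular partitions, a setting raised in~\cite{PS}.

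\begin{thebibliography}{99}

\bibitem{Assouad}
P.~Assouad. Deux remarques sur l'estimation. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 296:1021--1024, 1983.

\bibitem{Bellec}
P.~C. Bellec. Sharp oracle inequalities for least squares estimators in shape restricted regression. \emph{Ann. Statist.}, 46(2):745--780, 2018. arXiv:1510.08029.

\bibitem{CGS}
S.~Chatterjee, A.~Guntuboyina, and B.~Sen. On matrix estimation under monotonicity constraints. \emph{Bernoulli}, 24(2):1072--1100, 2018.

\bibitem{CM}
S.~Chatterjee and S.~Mukherjee. Estimation in tournaments and graphs under monotonicity constraints. \emph{IEEE Trans. Inform. Theory}, 65(6):3525--3539, 2019.

\bibitem{Fulkerson}
D.~R. Fulkerson. Note on Dilworth's decomposition theorem for partially ordered sets. \emph{Proc. Amer. Math. Soc.}, 7:701--702, 1956.

\bibitem{GW}
F.~Gao and J.~A. Wellner. Entropy estimate for high-dimensional monotonic functions. \emph{J. Multivariate Anal.}, 98(9):1751--1764, 2007.

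\bibitem{Han}
Q.~Han. Set structured global empirical risk minimizers are rate optimal in general dimensions. \emph{Ann. Statist.}, 49(5):2642--2671, 2021. arXiv:1905.12823.

\bibitem{HWCS}
Q.~Han, T.~Wang, S.~Chatterjee, and R.~J. Samworth. Isotonic regression in general dimensions. \emph{Ann. Statist.}, 47(5):2440--2471, 2019.

\bibitem{MPW}
C.~Mao, A.~Pananjady, and M.~J. Wainwright. Towards optimal estimation of bivariate isotonic matrices with unknown permutations. \emph{Ann. Statist.}, 48(6):3183--3205, 2020.

\bibitem{Mirsky}
L.~Mirsky. A dual of Dilworth's decomposition theorem. \emph{Amer. Math. Monthly}, 78(8):876--877, 1971.

\bibitem{PS}
A.~Pananjady and R.~J. Samworth. Isotonic regression with unknown permutations: Statistics, computation and adaptation. \emph{Ann. Statist.}, 50(1):324--350, 2022. arXiv:2009.02609.

\bibitem{PCV}
E.~Pilliat, A.~Carpentier, and N.~Verzelen. Optimal rates for ranking a permuted isotonic matrix in polynomial time. arXiv:2310.01133, 2023.

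\bibitem{SBW}
N.~B. Shah, S.~Balakrishnan, and M.~J. Wainwright. Feeling the Bern: Adaptive estimators for Bernoulli probabilities of pairwise comparisons. \emph{IEEE Trans. Inform. Theory}, 65(8):4854--4874, 2019. arXiv:1603.06881.

\end{thebibliography}

\end{document}
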